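\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}^n}
\newcommand{\Kx}{\K(\!(x)\!)}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Conv}{\operatorname{Conv}}

\begin{document}
\baselineskip=14pt

\title[Rationality of the minimal cone]{A short proof that the minimal cone of an algebraic Laurent series is rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
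\keywords{power series rings, support of a Laurent series, Newton polyhedron, linear differential equations}

\begin{abstract}
We give a short elementary proof of a theorem of Aroca, Decaup and Rond: in characteristic zero, the minimal cone of a Laurent Puiseux series algebraic over $\K(\!(x_1,\ldots,x_n)\!)$ is rational. The series satisfies a linear differential equation with respect to one generic Euler derivation. A descent along the resulting recurrence shows that the dual of the minimal cone is a union of normal cones of the Newton polyhedron of this equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic zero, let $x=(x_1,\ldots,x_n)$, and let $\Kx$ be the fraction field of $\K[[x]]$. For algebraically closed $\K$ and $n=1$, the Newton--Puiseux Theorem describes the algebraic closure of $\Kx$. For $n\geq 2$, the work of McDonald \cite{Mc} and its extensions \cite{GP,AR} expand the algebraic elements as series with exponents in a translated cone. This note is about the smallest cone that can be used for a given series.

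We first fix the terminology. A \emph{Laurent Puiseux series} is a formal sum $\xi=\sum_u\xi_ux^u$ with $\xi_u\in\K$, where $u$ runs over $\frac1k\Z^n$ for some integer $k\geq1$. Its \emph{support} is $\Supp(\xi):=\{u\mid \xi_u\neq0\}$. A convex cone is \emph{strongly convex} if it contains no line, and \emph{rational} if it is generated by finitely many vectors of $\Z^n$. The \emph{dual} of a cone $\sigma$ is $\sigma^\vee:=\{\omega\in\R^n\mid u\cdot\omega\geq0 \text{ for all } u\in\sigma\}$.

\begin{defi}[\cite{AR,ADR}]
For a Laurent Puiseux series $\xi$, let
$$\tau(\xi):=\{\omega\in\Rp\mid u\mapsto u\cdot\omega\text{ is bounded below on }\Supp(\xi)\}.$$
\end{defi}

Our purpose is to give a simple proof of the main theorem of Aroca, Decaup and Rond.

\begin{thm}[{\cite[Theorem 1.3]{ADR}}]\label{main}
Let $\K$ be a field of characteristic zero and let $\sigma\supset\Rp$ be a closed (for instance, polyhedral) strongly convex cone. Let $\xi$ be a Laurent Puiseux series over $\K$, supported in a translate of $\sigma$ and algebraic over $\Kx$. Then $\tau(\xi)$ is a strongly convex rational cone.
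\end{thm}

The next statement explains why $\tau(\xi)^\vee$ is called the minimal cone of $\xi$.

\begin{cor}[{cf. \cite[Corollary 1.4]{ADR}}]\label{minimal}
For $\xi$ as in Theorem \ref{main}, we have $\Supp(\xi)\subset\gamma+\tau(\xi)^\vee$ for some $\gamma\in\Z^n$. Among the closed convex cones containing $\Rp$, the cone $\tau(\xi)^\vee$ is the smallest one with this property.
\end{cor}

The same method also gives, with little extra work, the following two results on the boundary of the support.

\begin{thm}[{cf. \cite[Theorem 1.5]{ADR}}]\label{facets}
For $\xi$ as in Theorem \ref{main}, there are a finite set $C\subset\Q^n$, a series $p$ with finite support, and $f\in\K[[x]]$, such that $\Supp(\xi+p+f)$ lies in $C+\tau(\xi)^\vee$ and has infinitely many points on each unbounded facet of $\Conv(C+\tau(\xi)^\vee)$.
\end{thm}

In \cite{ADR} this is stated with $C\subset\Z^n$. We do not claim that $C$ is integral, and for Puiseux series this cannot always be achieved (Example \ref{ex_sqrt}).

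\begin{thm}[{cf. \cite[Theorem 1.6]{ADR}}]\label{faces}
Let $\xi$ be as in Theorem \ref{main} and let $\omega\in\R_{>0}^n$ be a boundary point of $\tau(\xi)$. After finitely many terms are deleted from $\xi$, the minimum of $u\mapsto u\cdot\omega$ on the support is attained at infinitely many points.
\end{thm}

We know two earlier proofs of Theorem \ref{main}, both in \cite[Section 3]{ADR}. Each of them expands \emph{all} the roots of the minimal polynomial of $\xi$, in \emph{every} direction, using finitely many cones, and then recognizes $\xi$ among these roots. In the first proof the expansions come from the algebraically closed fields attached in \cite{AR} to the orders on $\Q^n$, which rest on Rayner's work \cite{Ra}, and the finiteness comes from the compactness of the space of orders \cite{EI}. In the second, given for $\xi$ integral over $\K[[x]]$, both come from the toric form of the Abhyankar--Jung Theorem \cite{GP,Ar,PR}.

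The proof below constructs no root and needs none of these theorems. Linear algebra gives one linear recurrence for the coefficients of $\xi$. Each coefficient of this recurrence vanishes at only finitely many exponents. So from all but finitely many points of the support we can step back to another point of the support, and repeating this step proves the theorem. The only outside inputs are Dickson's Lemma and textbook facts on convex sets.

Several of the ideas have a history. That algebraic functions satisfy linear differential equations goes back to Abel; see \cite{St,Li}. This fact is applied to supports in \cite{AR}, to prove a gap theorem, and by Buchacher \cite{Bu}, to test whether a series algebraic over $\K(x)$ is supported in a given cone. Our use of the recurrence is modelled on the indicial equation of Frobenius. Series solutions of linear partial differential equations with exponents in cones are studied in \cite[Chapter 2]{SST}, \cite{AC} and \cite{PST}. Finally, the plan of showing that $\tau(\xi)$ is a union of cones taken from a finite cover of $\Rp$ is that of \cite[Lemma 3.2, Corollary 3.3]{ADR}. Our contribution is to obtain the cover, and this property of it, from a single differential equation.

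Section \ref{tools} sets up the cones and the recurrence, and Section \ref{proof_main} proves Theorem \ref{main} and Corollary \ref{minimal}. The last two sections, which are not needed for these results, contain the proofs of Theorems \ref{facets} and \ref{faces} and some examples.

\section{Cones and a linear recurrence}\label{tools}

In Sections \ref{tools} to \ref{boundary}, $\xi$ and $\sigma$ are as in Theorem \ref{main}, and we write
$$S:=\Supp(\xi)\subset\tfrac1k\Z^n,\qquad \tau:=\tau(\xi).$$

\subsection{Two lemmas on cones}
Dickson's Lemma states that every set $A\subset\N^n$ has a finite subset $B$ with $A\subset B+\N^n$. It yields the usual description of the normal cones of a Newton polyhedron.

\begin{lem}\label{newton}
Let $A\subset\N^n$ be nonempty, and let $V$ be the set of vertices of $\Conv(A)+\Rp$. Then $V$ is a finite subset of $A$, and the sets
$$N_v:=\{\omega\in\Rp\mid (a-v)\cdot\omega\geq0\text{ for all }a\in A\},\qquad v\in V,$$
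are rational cones whose union is $\Rp$.
\end{lem}

\begin{proof}
Take $B$ as in Dickson's Lemma. Then $\Conv(A)+\Rp=\Conv(B)+\Rp$ is a polyhedron containing no line, and its vertices lie in $B$. For $\omega\in\Rp$, the minimum of $u\cdot\omega$ on this polyhedron is attained at some vertex $v$, and then $\omega\in N_v$. In the definition of $N_v$ it suffices to let $a$ run over $B$. So $N_v$ is given by finitely many linear inequalities with integer coefficients, and is rational.
\end{proof}

\begin{defi}
A vector $\omega\in\Rp$ is \emph{proper} if $\{u\in S\mid u\cdot\omega\leq t\}$ is finite for every $t\in\R$.
\end{defi}

The nonzero proper vectors form the set called $\tau_0'(\xi)$ in \cite{ADR}.

\begin{lem}\label{interior}
The set $\tau$ is a convex cone, $\Int(\tau)$ is dense in $\tau$, and every $\omega\in\Int(\tau)$ is proper.
\end{lem}

\begin{proof}
A nonnegative combination of functions bounded below is bounded below, so $\tau$ is a convex cone. It contains $\sigma^\vee$, which has nonempty interior because $\sigma$ is closed and strongly convex. By convexity, $\Int(\tau)$ is therefore dense in $\tau$.

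Let $\omega\in\Int(\tau)$. Choose $\varepsilon>0$ such that $\omega\pm\varepsilon e_i\in\tau$ for each vector $e_i$ of the standard basis. Then there is $c\in\R$ with $u\cdot\omega-\varepsilon|u_i|\geq c$ for all $u\in S$ and all $i$. Hence $\{u\in S\mid u\cdot\omega\leq t\}$ is a bounded subset of $\frac1k\Z^n$, so it is finite.
\end{proof}

\subsection{The recurrence}
We recall where the algebraic equation of $\xi$ holds. Let $R$ be the set of series with exponents in $\frac1k\Z^n$ that are supported in some translate of $\sigma$. Fix $\eta\in\Int(\sigma^\vee)$ and give $x^u$ the weight $u\cdot\eta$. An element of $R$ has finitely many terms below any given weight. So products are defined, and $R$ is a ring containing $\K[[x]]$ and $\xi$. It is a domain, because the lowest weight part of a product is the product of the lowest weight parts.

The next proposition is the only place where algebraicity and the characteristic are used.

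\begin{prop}\label{recurrence}
There is a nonempty set $A\subset\N^n$ such that, for every $v\in A$, the set
$$E_v:=\{u\in S\mid u-(a-v)\notin S\text{ for all }a\in A\setminus\{v\}\}$$
is finite.
\end{prop}

\begin{proof}
Enlarging $\K$ does not change $S$ and keeps $\xi$ algebraic. So we may assume that $\K$ contains $\Q$-linearly independent elements $\lambda_1,\ldots,\lambda_n$. Then $u\mapsto\lambda\cdot u$ is injective on $\Q^n$. Consider the derivation $\theta=\sum_i\lambda_ix_i\,\partial/\partial x_i$ of $R$, that is,
$$\theta\Big(\sum_u c_ux^u\Big)=\sum_u(\lambda\cdot u)\,c_ux^u.$$
It extends to the fraction field of $R$ and preserves $\Kx$.

Let $P=\sum_{j=0}^dg_jT^j$ be the minimal polynomial of $\xi$ over $\Kx$. Applying $\theta$ to $P(\xi)=0$ gives $P'(\xi)\,\theta\xi=-\sum_j\theta(g_j)\xi^j$, and $P'(\xi)\neq0$. Hence $\theta$ preserves the field $\Kx(\xi)$, which has dimension $d$ over $\Kx$. The $d+1$ elements $\xi,\theta\xi,\ldots,\theta^d\xi$ are therefore linearly dependent. Clearing denominators, we get
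\begin{equation}\label{ode}
f_0\,\xi+f_1\,\theta\xi+\cdots+f_d\,\theta^d\xi=0
\end{equation}
with $f_j=\sum_{a\in\N^n}f_{j,a}x^a\in\K[[x]]$ not all zero.

Set $q_a(T):=\sum_jf_{j,a}T^j\in\K[T]$ and $A:=\{a\in\N^n\mid q_a\neq0\}$. Taking the coefficient of $x^w$ in \eqref{ode} gives
\begin{equation}\label{rec}
\sum_{a\in A}q_a\big(\lambda\cdot(w-a)\big)\,\xi_{w-a}=0,
\end{equation}
a sum with finitely many nonzero terms. For $v\in A$, $u\in E_v$ and $w=u+v$, equation \eqref{rec} reduces to $q_v(\lambda\cdot u)\,\xi_u=0$. Thus $\lambda\cdot u$ is a root of the nonzero polynomial $q_v$, and $E_v$ has at most $d$ elements.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{minimal}}\label{proof_main}

We fix $A$ as in Proposition \ref{recurrence}, and we let $V$ and $N_v$ be given by Lemma \ref{newton}.

\begin{lem}\label{descent}
Let $v\in V$. If $N_v$ contains a proper vector, then $N_v\subset\tau$.
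\end{lem}

\begin{proof}
Let $\omega\in N_v$ be proper, and start from any point $s_0\in S$. As long as $s_i\notin E_v$, we can choose $a_i\in A\setminus\{v\}$ such that
$$s_{i+1}:=s_i-(a_i-v)\in S.$$
The points $s_i$ are distinct: if $s_i=s_j$ with $i<j$, then the vertex $v$ would be the average of the points $a_i,\ldots,a_{j-1}$ of $A\setminus\{v\}$, which is impossible. Since $\omega\in N_v$, all the $s_i$ lie in the finite set $\{u\in S\mid u\cdot\omega\leq s_0\cdot\omega\}$. So the process stops at some $s_m\in E_v$. For every $\omega'\in N_v$ we obtain
$$s_0\cdot\omega'\ \geq\ s_m\cdot\omega'\ \geq\ \min_{u\in E_v}u\cdot\omega'.$$
The set $E_v$ is finite and does not depend on $s_0$, so $\omega'\in\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be the union of those cones $N_v$, $v\in V$, that are contained in $\tau$. Every point of $\Int(\tau)$ is proper (Lemma \ref{interior}) and lies in some $N_v$ (Lemma \ref{newton}). So Lemma \ref{descent} gives
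$$\Int(\tau)\subset U\subset\tau.$$
As $U$ is closed and $\Int(\tau)$ is dense in $\tau$, we have $\tau=U$. Thus the convex cone $\tau$ is a finite union of rational cones. It is generated by their generators taken together, so it is rational. It is strongly convex because it lies in $\Rp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimal}]
Let $\omega_1,\ldots,\omega_r\in\N^n\setminus\{0\}$ generate $\tau$, and let $\gamma=-(m,\ldots,m)$. For a large integer $m$ we have $(u-\gamma)\cdot\omega_i\geq0$ for all $u\in S$ and all $i$, that is, $S\subset\gamma+\tau^\vee$. If $S$ lies in a translate of a closed convex cone $\rho\supset\Rp$, then $\rho^\vee\subset\tau$, and so $\tau^\vee\subset\rho^{\vee\vee}=\rho$.
\end{proof}

\begin{rem}\label{more_general}
Algebraicity served only to produce \eqref{ode}. So Theorem \ref{main} and Corollary \ref{minimal} remain true if, instead of being algebraic, $\xi$ satisfies a nonzero equation \eqref{ode} over an extension of $\K$, with $\Q$-linearly independent $\lambda_i$.
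\end{rem}

\section{Proofs of Theorems \ref{facets} and \ref{faces}}\label{boundary}

We follow the outline of \cite[Section 4]{ADR}. Lemma \ref{descent} replaces the comparison of roots for different orders that is carried out there.

\subsection{A preliminary result}

\begin{lem}\label{level}
Let $\omega\in\tau$.
\begin{itemize}
\item[i)] If $\omega\in\R_{>0}^n$ is a boundary point of $\tau$, then $\omega$ is not proper.
\item[ii)] If $\omega$ is not proper, there is $t_\omega\in\R$ such that $\{u\in S\mid u\cdot\omega<t_\omega\}$ is finite and $\{u\in S\mid u\cdot\omega=t_\omega\}$ is infinite.
\end{itemize}
\end{lem}

\begin{proof}
i) The finitely many closed cones $N_v$ cover $\Rp$, so those containing $\omega$ cover a neighborhood of $\omega$. If $\omega$ were proper, this neighborhood would lie in $\tau$ by Lemma \ref{descent}.

ii) By Theorem \ref{main}, $\omega$ is a finite sum $\sum_ic_i\omega_i$ with $c_i>0$ and $\omega_i\in\tau\cap\Z^n$. On $S_t:=\{u\in S\mid u\cdot\omega\leq t\}$ all the functions $u\cdot\omega_i$ are bounded below, hence also bounded above. They take their values in $\frac1k\Z$, so $u\cdot\omega$ takes finitely many values on $S_t$. Choose $t$ with $S_t$ infinite, and let $t_\omega$ be the least value taken infinitely often on $S_t$.
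\end{proof}

\subsection{Proof of Theorem \ref{faces}}
By Lemma \ref{level}, it suffices to delete the terms $\xi_ux^u$ with $u\cdot\omega<t_\omega$. \qed

\subsection{Proof of Theorem \ref{facets}}
If $n=1$ there is no unbounded facet and Corollary \ref{minimal} suffices, so let $n\geq2$. Adding an element $f\in\K[[x]]$ to $\xi$ preserves the hypotheses of Theorem \ref{main}. It also preserves $\tau$, since it changes the support only inside $\N^n$. We may therefore assume that $\N^n\subset S$.

Let $\omega_1,\ldots,\omega_r\in\N^n$ generate the edges of $\tau$. They are boundary points of $\tau$, and none of them is proper. Indeed, this is Lemma \ref{level} i) if $\omega_i\in\R_{>0}^n$, and otherwise $\omega_i$ is orthogonal to infinitely many points of $\N^n$. So Lemma \ref{level} ii) provides numbers $t_i:=t_{\omega_i}\in\frac1k\Z$. Set
$$Q:=\{u\in\R^n\mid u\cdot\omega_i\geq t_i\text{ for }i=1,\ldots,r\}.$$
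The set $S\setminus Q$ is finite, so $\Supp(\xi+p)=S\cap Q$ for some $p$ with finite support. Each facet of $Q$ is cut out by one of the equations $u\cdot\omega_i=t_i$, and so contains infinitely many points of $S\cap Q$.

It remains to choose $C$. The map $u\mapsto\big(k(u\cdot\omega_i-t_i)\big)_i$ sends $S\cap Q$ into $\N^r$. Dickson's Lemma, applied to its image, gives a finite set $C_0\subset S\cap Q$ with $S\cap Q\subset C_0+\tau^\vee$. The recession cone of $Q$ is $\tau^\vee$, which contains no line. Hence $Q=\Conv(C_1)+\tau^\vee$, where $C_1\subset\Q^n$ is the set of vertices of $Q$. For $C:=C_0\cup C_1$ we get $S\cap Q\subset C+\tau^\vee$ and $\Conv(C+\tau^\vee)=Q$. \qed

\section{Some examples}

\begin{ex}\label{ex_sqrt}
The series $\xi=\sum_{i\geq0}\binom{1/2}{i}x_1^ix_2^{1/2-i}$ is a square root of $x_1+x_2$. It satisfies
$$x_1(2\theta-\lambda_1)\xi+x_2(2\theta-\lambda_2)\xi=0,$$
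so we may take $A=V=\{(1,0),(0,1)\}$. For $v=(0,1)$, the descent of Lemma \ref{descent} moves by steps $(-1,1)$ and stops at $(0,\frac12)$. The cone $N_v$ is generated by $(1,0)$ and $(1,1)$, and it equals $\tau(\xi)$. For $v=(1,0)$ the descent never stops, and $N_v$ contains no proper vector.

If $C\subset\Z^2$ is finite and nonempty, then $\Conv(C+\tau(\xi)^\vee)$ has an unbounded facet on a line $u_1+u_2=m$ with $m\in\Z$. This line misses $\Supp(\xi)$ and meets $\N^2$ in a finite set. So $C$ cannot be integral in Theorem \ref{facets} for this series.
\end{ex}

\begin{ex}
The series $\xi=\exp(x_1/x_2)$ is transcendental over $\Kx$: the homogeneous components of an algebraic relation would make it algebraic over $\K(x_1/x_2)$. It satisfies $x_2\,\theta\xi=(\lambda_1-\lambda_2)x_1\,\xi$. So Remark \ref{more_general} covers strictly more series than Theorem \ref{main}.
\end{ex}

\begin{ex}
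Over a field of characteristic $p>0$, the series $\xi=\sum_{i\geq0}(x_1/x_2)^{p^i}$ satisfies $\xi-\xi^p=x_1/x_2$. Its support lies on the line $u_1+u_2=0$, with gaps tending to infinity. For $v\in\N^2$, only finitely many vectors $a-v$ with $a\in\N^2$ are parallel to this line. So $E_v$ is infinite for every choice of $A$ and $v$, and Proposition \ref{recurrence} fails. Our argument therefore does not address the question, raised in \cite{ADR}, of an analogue of Theorem \ref{main} in positive characteristic.
\end{ex}

\end{document}
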